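\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

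\title[The classification of dimension shifts]{On the classification of dimension shifts for topological phases of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thiang proved that adjoining $d$ translations to the symmetries of a gapped free-fermion system lowers the degree of its $K$-theoretic classification by $d$, even in the presence of disorder and magnetic fields. We determine when such a rule holds. For an amenable locally compact group $G$ and a closed subgroup $H$, the classifications for $G$ and $H$ are related by a dimension shift, for all symmetry data, if and only if $G/H$ is diffeomorphic to $\R^d$. The shift must be accompanied by an explicit change of the grading and the cocycle, and this change is trivial precisely when $G/H$ has an invariant spin structure. The subgroup need not be normal or compact, and no splitting of the symmetry data is assumed. The classification extends to many non-amenable groups, including all those which act on $G/H$ by isometries. Exactly one further obstruction then appears, namely Kazhdan's property (T).
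\end{abstract}

\maketitle

\section{Introduction}
Kitaev's Periodic Table \cite{Kit} organises the gapped phases of free fermions by a simple rule: each spatial dimension lowers the degree of the classifying $K$-group by one. Thiang \cite{Th} derived this rule from symmetry alone. Following Freed and Moore \cite{FM}, he described the symmetries by a group $G$, a homomorphism $c$ recording which elements reverse the Hamiltonian, and a twisted action $(\alpha,\sigma)$ on a $C^*$-algebra $\cB$. The latter accounts for antiunitarity, magnetic fields and disorder. Differences of phases then form the group $\bK_0(\cA_G)$ of the graded algebra $\cA_G=\cB\rtimes_{(\alpha,\sigma)}G$. His main result \cite[Theorem 11.5]{Th} amounts to an isomorphism
\begin{equation}\label{eq:thiang}
\bK_0(\cA_G)\cong\bK_{-d}(\cA_H),
\end{equation}
where $H$ is a normal subgroup with $G/H=\R^d$.

That theorem requires time reversal and charge conjugation to form a direct factor of $G$, decoupled from the rest of a scalar cocycle. The algebra $\cB$ is purely even, and $G$ acts on it only through complex conjugation. Most seriously, normality excludes from $H$ every symmetry which acts non-trivially on the space $G/H$, such as a rotation, a reflection, a dilation or a boost. One would like to know which of these hypotheses matter, and ultimately for which pairs $H\subset G$ there is a dimension shift at all.

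Our main result, Theorem \ref{thm:main}, answers this question for every pair covered by the standing assumption of \cite{Th} that $G$ is second countable, locally compact and amenable. If $X=G/H$ is diffeomorphic to $\R^d$, then for arbitrary symmetry data
\begin{equation}\label{eq:intro}
\bK_n(\cA_G)\cong\bK_{n-d}(\cA_H^{\tau}),
\end{equation}
where the superscript indicates that the data on $H$ are modified by the first two Stiefel--Whitney classes of the isotropy representation. Conversely, if a natural isomorphism of this kind exists, with any degree and any such modification, then $X$ is diffeomorphic to some $\R^d$, and the degree (modulo $8$) and the modification are the geometric ones. It is not assumed that $X$ is connected, or even finite-dimensional.

Amenability can be weakened considerably, and it can be dropped altogether if $H$ is normal or if $G$ preserves a Riemannian metric on $X$. One further condition is then necessary and sufficient: no non-compact simple Lie algebra other than $\lie{so}(k,1)$ and $\lie{su}(k,1)$ may act non-trivially on $X$ through $G$. We also show that the resulting criterion becomes false if all restrictions on the pair are removed.

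\subsection{Outline}
Section \ref{sec:lit} relates the result to earlier work. Section \ref{sec:def} defines twists and dimension shifts. Shifts are constructed in Section \ref{sec:exist}, and the three obstructions to them are established in Section \ref{sec:obstr}. Section \ref{sec:main} contains the classification and its consequences for the Periodic Table. Our $K$-theoretic conventions are explained in Appendix \ref{app}.

\section{Remarks on earlier work}\label{sec:lit}
\begin{enumerate}
\item The proof of \eqref{eq:thiang} combines the Connes--Thom isomorphism \cite{Co} with the theorems of Packer and Raeburn \cite{PR}, whose stabilisation trick we also use. Groups which shift the $K$-theory of every coefficient algebra appear as a hypothesis in \cite{Su}. We do not know of an earlier characterisation of such groups, or of pairs of groups.

\item For almost connected $G$ and \emph{maximal compact} $H$, the isomorphism \eqref{eq:intro} is a form of Dirac induction. It goes back to Kasparov \cite{Ka} for amenable $G$, and to Kasparov and Julg--Kasparov \cite{JK} when factors $\mathrm{SO}(k,1)$ and $\mathrm{SU}(k,1)$ are present; see also \cite{HK,CEN}. These results are our analytic input, and the existence half of our theorem is a reduction of arbitrary stabilisers to this case. The use of the nilpotence of $\eta$ to pass from complex to real $K$-theory follows \cite{BK,Sc}.

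\item Cornfeld and Chapman \cite{CC} and Shiozaki \cite{Sh} turned the point group symmetries of Dirac Hamiltonians into on-site symmetries with a modified grading and factor system. Formula \eqref{eq:modified} below is their prescription, written for general symmetry data. Gomi, Kubota and Thiang \cite{GKT} used Dirac induction to prove T-duality for twisted crystallographic groups, building on the twisted $KK$-theory of \cite{Ku}. The recent papers \cite{CS,LT} treat different questions, namely the completeness of the strong invariants and their behaviour under symmetry breaking.

\item It is well known that Kazhdan projections obstruct Dirac induction for full crossed products. We need this obstruction in a relative form, since the stabiliser may itself contain the Kazhdan subgroup. The principal new part of the paper is the converse in Section \ref{sec:obstr}, which recovers the geometry of $G/H$ from the existence of a shift.
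\end{enumerate}

\section{Symmetry data, twists, and dimension shifts}\label{sec:def}
Groups are second countable and locally compact, and $G^0$ is the identity component of $G$. All $C^*$-algebras are separable, real and $\Z_2$-graded, a complex algebra being regarded as a real one. Crossed products are full, so that their representations are all the covariant representations. We write $\Z_2=\{0,1\}$ additively, $|b|$ for the degree, and $\varepsilon$ for the grading automorphism.

As in \cite{Th}, the Clifford algebra $Cl_{r,s}$ has $r$ generators of square $-1$ and $s$ of square $+1$, and the difference-groups satisfy $\bK_n(\cA\hot Cl_{r,s})\cong\bK_{n+s-r}(\cA)$. For a Euclidean space $V$, the algebra $Cl(V)$ is defined by $v^2=-\|v\|^2$.

\subsection{Twisting the symmetry data}
\emph{Symmetry data} on $G$ consist of a continuous homomorphism $c:G\to\Z_2$, an algebra $\cB$, and a Borel twisted action $(\alpha,\sigma)$ of $G$ on $\cB$, whose automorphisms $\alpha_x$ and unitary multipliers $\sigma(x,y)$ are even. The symmetry algebra $\cA_G$ is the twisted crossed product, with canonical unitaries satisfying
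\[
u_xbu_x^*=\alpha_x(b),\qquad u_xu_y=\sigma(x,y)u_{xy},\qquad |u_x|=c(x).
\]
Antiunitary symmetries are those for which $\alpha_x$ is antilinear.

\begin{definition}[Twist]
A \emph{twist} of a group $H$ is a triple $\tau=(m,w,\omega)$, where $m\in\Z_8$, $w:H\to\Z_2$ is a continuous homomorphism, and $\omega$ is a normalised Borel $\{\pm1\}$-valued $2$-cocycle. We take $\omega$ up to coboundaries, so that it is the same thing as a double covering group of $H$. If $H\subset G$ is closed, $\cA_H^\tau$ denotes the symmetry algebra of the following data on $H$:
\begin{equation}\label{eq:modified}
c'=c+w,\qquad \alpha'_h=\varepsilon^{w(h)}\alpha_h,\qquad \sigma'(h,k)=(-1)^{c(h)w(k)}\omega(h,k)\sigma(h,k).
\end{equation}
\end{definition}

A real $d$-dimensional representation $V$ of $H$ has a twist $\tau(V)=(d,w_1,w_2)$. Here $w_1$ records the sign of the determinant. The cocycle $w_2$ is pulled back from the double cover of $\mathrm{GL}_d(\R)$ which extends $\mathrm{Pin}^+(d)\to\mathrm{O}(d)$, so reflections lift to involutions.

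A \emph{model} for $\tau$ is the algebra $\cE_\tau=\cK(F)$ of a non-zero graded Hilbert $Cl_{m,0}$-module $F$, with an action
\begin{equation}\label{eq:model}
h\cdot e=(-1)^{w(h)|e|}s_hes_h^*,\qquad s_hs_k=(-1)^{w(h)w(k)}\omega(h,k)s_{hk},
\end{equation}
where $s_h$ is a Borel family of unitaries of degree $w(h)$. The twisted regular representation provides a model. Any two models are equivariantly Morita equivalent, being full corners of $\cK(F\oplus F')$. The graded tensor product of models is a model, and this makes the twists into an abelian group (cf.\ \cite{DK,Ku}), with
\[
(m,w,\omega)+(m',w',\omega')=\big(m+m',\,w+w',\,(-1)^{w(h)w'(k)}\omega\omega'\big).
\]
If $V$ is orthogonal, then $Cl(V)$ is a model for $\tau(V)$, with $s_h\in\mathrm{Pin}^-(V)$.

\begin{lemma}\label{lem:untwist}
Symmetry data on $G$ naturally determine a graded $G$-algebra $\cD$ such that, for every closed subgroup $H$ and every twist $\tau=(m,w,\omega)$ of $H$,
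\[
\bK_n(\cA_G)\cong\bK_n(\cD\rtimes G),\qquad \bK_{n-m}(\cA_H^\tau)\cong\bK_n\big((\cD\hot\cE_\tau)\rtimes H\big).
\]
The group elements are even in the crossed products on the right. If $c=0$ and $\sigma=1$, we may take $\cD=\cB$.
\end{lemma}
\begin{proof}
Let $\cA'$ be the twisted crossed product of $\cB\hot\cE_\tau$ by $H$, with the original $c,\alpha,\sigma$ and with $u_heu_h^*=(-1)^{c(h)|e|}h\cdot e$. By \eqref{eq:model}, the unitary $u'_h=s_h^*u_h$ has degree $c'(h)$, graded commutes with $\cE_\tau$, and implements $\alpha'_h$ on $\cB$. Moreover,
\[
\sigma(h,k)s_{hk}u'_{hk}=s_hu'_hs_ku'_k=(-1)^{c(h)w(k)}\omega(h,k)s_{hk}u'_hu'_k,
\]
so its cocycle is $\sigma'$. Hence $\cA'\cong\cA_H^\tau\hot\cE_\tau$, and $\bK_n(\cA')\cong\bK_{n-m}(\cA_H^\tau)$. This already proves the last assertion.

Choose an odd self-adjoint unitary $\mathsf f\in Cl_{1,1}$. The even unitaries $u_x\hot\mathsf f^{c(x)}$ present $\cA_G\hot Cl_{1,1}$ as a twisted crossed product of $\cB\hot Cl_{1,1}$. By \cite[Theorem 3.4]{PR}, this twisted action becomes exterior equivalent to an ordinary action on
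\[
\cD=\cB\hot Cl_{1,1}\otimes\cK(L^2G).
\]
The unitaries effecting the equivalence are built from the cocycle and the regular representation, so they are real, even and natural. Thus $\cD\rtimes G$ is a stabilisation of $\cA_G$. Make the same two substitutions in $\cA'\hot Cl_{1,1}\otimes\cK(L^2G)$. The first cancels the sign $(-1)^{c(h)|e|}$, and the second gives $(\cD\hot\cE_\tau)\rtimes H$.
\end{proof}

\subsection{Pairs of symmetry groups}
From now on $H$ is a closed subgroup of $G$, and $X=G/H$ has base point $o$. Let $N$ be the kernel of the action on $X$, that is, the group of internal symmetries. Put $\bar G=G/N$ and $\bar H=H/N$.

\begin{definition}[Dimension shift]
The pair $(G,H)$ admits a \emph{dimension shift of type} $\tau=(m,w,\omega)$ if there are isomorphisms
\[
\bK_n(\cA_G)\cong\bK_{n-m}(\cA_H^\tau)
\]
for all $n$ and all symmetry data on $G$, natural under even non-degenerate $*$-homomorphisms of $\cB$ which preserve $\alpha$ and $\sigma$. The shift is \emph{pure} if $w$ and $\omega$ are trivial, so that $\cA_H^\tau=\cA_H$.
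\end{definition}

\begin{definition}[Tame pair]
The pair $(G,H)$ is \emph{tame} if either
\begin{enumerate}
\item[(a)] the component group $\bar H/\bar H^0$ is amenable, or
\item[(b)] $X$ is a Riemannian manifold on which $G$ acts by isometries.
\end{enumerate}
\end{definition}
Condition (a) holds if $G$ is amenable, if $H$ is normal, or if $H$ is almost connected. Neither condition restricts $N$.

A \emph{Kazhdan algebra} will mean a non-compact real simple Lie algebra not isomorphic to any $\lie{so}(k,1)$ or $\lie{su}(k,1)$. Every connected Lie group with such a Lie algebra has property (T) \cite[Section 3.5]{BHV}. It also contains a non-trivial compact connected subgroup, because $\lie{sl}_2(\R)$ is the only real simple Lie algebra with no non-zero compact semisimple subalgebra.

The classification involves three conditions.
\begin{enumerate}
\item[(S1)] $\bar G$ is a Lie group and $X$ is diffeomorphic to $\R^d$ for some $d\geq0$.
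\item[(S2)] The Lie algebra of $\bar G$ has no Kazhdan subalgebra.
\item[(S3)] $\tau=\tau(V)$, where $V=T_oX$ is the isotropy representation.
\end{enumerate}

\section{Constructing dimension shifts}\label{sec:exist}
We write $\cD\sim_L\cD'$ for equivariant $KK$-equivalence of graded $L$-algebras, in the convention of Appendix \ref{app}.

\begin{theorem}[Dirac induction \cite{Ka,JK,HK}]\label{thm:dirac}
Let $L$ be a Lie group with finitely many components, whose Lie algebra has no Kazhdan subalgebra. If $K$ is a maximal compact subgroup, then $\Ind_K^LCl(\lie l/\lie k)\sim_L\R$.
\end{theorem}
\begin{proof}
We explain how the real form follows from the cited results. Kasparov's Dirac and dual Dirac elements compose to the identity on the induced algebra, and to an idempotent $\gamma_L\in KKO^L(\R,\R)$ in the other order. The element $\gamma_L$ is pulled back from the quotient of $L$ by its amenable radical \cite[Section 5]{Ka}. The identity component of this quotient is a product of adjoint groups of types $\lie{so}(k,1)$ and $\lie{su}(k,1)$, so the quotient has the Haagerup property. The complexification of $\gamma_L$ is therefore $1$ \cite{JK,HK}.

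The Puppe sequence of $\R\subset\C$ shows that the kernel of complexification consists of multiples of the generator $\eta\in K_1(\R)$, as in \cite{Sc}. Since $\eta^3=0$, we obtain $1-\gamma_L=(1-\gamma_L)^3=0$.
\end{proof}

In general $\bar G$ has infinitely many components, and we enlarge it using the following fact.

\begin{lemma}\label{lem:zariski}
Let $J$ be a Lie group with $J/J^0$ amenable, and let $\rho$ be a finite-dimensional real representation. Let $M$ and $M_1$ be the real Zariski closures of $\rho(J)$ and $\rho(J^0)$. Then $M/M_1$ is virtually solvable, and $[M_1^0,M_1^0]\subset\rho(J^0)$.
\end{lemma}
\begin{proof}
The subgroup $M_1$ is normal, and the image of $J/J^0$ in the linear group $M/M_1$ is Zariski dense. It is virtually solvable by the Tits alternative \cite{Ti}, and hence so is $M/M_1$. The second assertion is Chevalley's theorem that a linear Lie algebra and its algebraic hull have the same derived algebra \cite[Section 7]{Bo}.
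\end{proof}

\begin{lemma}\label{lem:hull}
Suppose $(G,H)$ is tame and satisfies {\rm(S1)} and {\rm(S2)}. Then the action of $G$ on $X$ factors, by a continuous homomorphism, through a smooth action of a group $L$ as in Theorem \ref{thm:dirac}.
\end{lemma}
\begin{proof}
Let $\lie g\supset\lie h$ be the Lie algebras of $\bar G$ and $\bar H$, and let $\tilde G$ be the universal cover of $\bar G^0$. It acts transitively on $X$, and the stabiliser $\tilde H$ of $o$ is connected because $X$ is simply connected. The Zariski closure $M$ of $\Ad(\bar H)$ consists of automorphisms of $\lie g$ preserving $\lie h$, and it has finitely many components. It therefore acts on $\tilde G$ preserving $\tilde H$, and $\tilde G\rtimes M$ acts on $X$. Let $L$ be the quotient of this group by the kernel of its action.

An element $h\in\bar H$ acts on $X$ as $\Ad(h)\in M$ does. Since $\bar G=\bar G^0\bar H$, we have $\bar G\subset L$ as groups of diffeomorphisms. The inclusion is continuous on the open subgroup $\bar G^0$, hence everywhere.

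Simple subalgebras lift through surjections, by Levi's theorem. A simple subalgebra of $\lie l$ thus embeds in $\lie g$ or in $\lie m$. In case (a) of tameness, Lemma \ref{lem:zariski} shows that a simple subalgebra of $\lie m$ lies in $\mathrm{ad}\,\lie h$, so it too embeds in $\lie g$. In case (b), $\lie g$ is a subalgebra of the Killing fields of $X$, and the stabiliser of $o$ in the isometry group is compact. So $\Ad(\bar H)$ is bounded and $M$ is compact. In both cases (S2) passes to $\lie l$.
\end{proof}

\begin{proposition}\label{prop:exist}
A tame pair satisfying {\rm(S1)} and {\rm(S2)} admits a dimension shift of type $\tau(V)$.
\end{proposition}
\begin{proof}
Take $L$ from Lemma \ref{lem:hull}, and let $J$ be the stabiliser of $o$ in $L$. As $X$ is contractible, $J\subset L$ is a homotopy equivalence. Hence $J$ has finitely many components, and a maximal compact subgroup $K$ of $J$ is also maximal compact in $L$. Theorem \ref{thm:dirac} applies to both $J$ and $L$.

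Let $\cE$ be a model for the twist $\tau(V)$ of $J$. As a $K$-algebra it is Morita equivalent to $Cl(V)$, and $\lie l/\lie k\cong V\oplus\lie j/\lie k$. Therefore
\[
\cE\sim_J\cE\hot\Ind_K^JCl(\lie j/\lie k)\cong\Ind_K^J\big(\cE\hot Cl(\lie j/\lie k)\big)\sim_J\Ind_K^JCl(\lie l/\lie k).
\]
Induction in stages gives $\Ind_J^L\cE\sim_L\Ind_K^LCl(\lie l/\lie k)\sim_L\R$. Now pull back along $G\to L$. Since $G/H=L/J$, the result is $\Ind_H^G\cE\sim_G\R$. For any graded $G$-algebra $\cD$, descent and Green's imprimitivity theorem give natural isomorphisms
\[
\bK_n(\cD\rtimes G)\cong\bK_n\big((\cD\hot\Ind_H^G\cE)\rtimes G\big)\cong\bK_n\big((\cD\hot\cE)\rtimes H\big).
\]
Lemma \ref{lem:untwist} completes the proof.
\end{proof}

\section{Obstructions to dimension shifts}\label{sec:obstr}
In this section we test a dimension shift only on commutative, purely even algebras, with $c=0$ and $\sigma=1$. Let $\cX=\Ind_H^G\cE_\tau$, the section algebra of a bundle over $X$. Let $L\subset G$ be closed and let $B$ be a commutative $L$-algebra. A shift of type $\tau$, applied to $\cB=\Ind_L^GB$, gives
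\begin{equation}\label{eq:test}
\bK_n(B\rtimes L)\cong\bK_n\big((B\otimes\cX)\rtimes L\big),
\end{equation}
naturally in $B$. Indeed, by imprimitivity, both $(\cB\otimes\cE_\tau)\rtimes H$ and $(B\otimes\cX)\rtimes L$ are Morita equivalent to $(\cB\otimes\cX)\rtimes G$.

\subsection{The topology of the homogeneous space}
Let $L$ be compact, and let $Y$ be an $L$-space carrying an equivariant bundle with fibre $\cE_\tau$. We write $K_L^*(Y,\tau)$ for its complex twisted $K$-theory with compact supports. This is the $K$-theory of the complexified crossed product of the section algebra by $L$. Taking $B=\C$ in \eqref{eq:test} gives
\begin{equation}\label{eq:parity}
K^0(X,\tau)\cong\Z,\qquad K^1_L(X,\tau)=0\quad\text{for every compact }L\subset G.
\end{equation}
We shall deduce (S1) from \eqref{eq:parity} alone. Two standard properties of twisted $K$-theory on manifolds are needed \cite{DK,Se,FHT}.

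\emph{Chern character.} Since $\omega$ has order two, $K^*(Y,\tau)\otimes\Q$ is naturally isomorphic to $H_c^{*+m}(Y;\Q_w)$, with degrees modulo $2$. Here $\Q_w$ is the local system of signs defined by $w$.

\emph{Localisation.} Let $L$ be a compact Lie group topologically generated by $g$, and let $\lie q\subset R(L)$ be the ideal of virtual characters vanishing at $g$. Then restriction is an isomorphism $K_L^*(Y,\tau)_{\lie q}\cong K_L^*(Y^L,\tau)_{\lie q}$.

\begin{theorem}[Mostow \cite{Mo1,Mo2}]\label{thm:mostow}
Let $Y=\Lambda/J$, with $\Lambda$ a connected Lie group and $J$ closed.
\begin{enumerate}
\item Every solvable subgroup of $\pi_1(Y)$ is finitely generated.
\item Suppose $J$ has finitely many components, and $K\supset M$ are maximal compact subgroups of $\Lambda$ and $J$. Then $Y$ is $K$-equivariantly diffeomorphic to a vector bundle $K\times_MW$.
\end{enumerate}
\end{theorem}

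\begin{lemma}\label{lem:euler}
Let $Y=\Lambda/J$ be as above, with $\pi_1(Y)$ amenable. Then $\Gamma=J/J^0$ is virtually polycyclic. For every local system of signs, $H_c^*(Y;\Q_w)$ is finite-dimensional, with Euler characteristic $(-1)^{\dim Y}\chi(Y)$. If $\Gamma$ is infinite, then $\chi(Y)=0$.
\end{lemma}
\begin{proof}
The group $\Gamma$ is a quotient of $\pi_1(Y)$ by an abelian subgroup, so it is amenable. Apply Lemma \ref{lem:zariski} to the adjoint representation of $J$ on the Lie algebra of $\Lambda$, whose kernel is central. The map $\Gamma\to M/M_1$ has virtually solvable image and virtually metabelian kernel. Hence $\Gamma$ and $\pi_1(Y)$ are virtually solvable, and they are virtually polycyclic by Theorem \ref{thm:mostow}(1).

Choose a normal poly-$\Z$ subgroup $\Gamma'\subset\Gamma$ of finite index. Up to homotopy, the corresponding finite cover $Y'$ of $Y$ fibres over $B\Gamma'$ with fibre $\Lambda/J^0$. Both have the homotopy type of finite complexes, and $\chi(B\Gamma')=0$ unless $\Gamma'$ is trivial. Thus $Y'$ is homotopy finite, and $\chi(Y')=0$ if $\Gamma$ is infinite.

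If a finite group acts freely on a finite-dimensional complex with finitely generated homology, then the quotient has finitely generated homology and the Euler characteristic is divided by the order of the group \cite[IX.5]{Br}. So $\chi$ is defined and multiplicative on all finite covers of $Y$. Applied to double covers, this shows that every local system of signs has Euler characteristic $\chi(Y)$. Poincar\'e duality gives the statement for compact supports.
\end{proof}

Rational cohomology does not distinguish a point from a space such as $\R P^2$. The next lemma uses equivariance to exclude such spaces. The idea is to find a circle among the components of a fixed point set.

\begin{lemma}\label{lem:root}
Let $Y=\Lambda/J$, where $\Lambda$ is a connected Lie group and $J$ has finitely many components, and let $\tau$ be a twist of $J$. Suppose that $|\chi(Y)|=1$ and that $K^1_L(Y,\tau)=0$ for every compact $L\subset\Lambda$. Then $Y$ is diffeomorphic to a Euclidean space.
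\end{lemma}
\begin{proof}
Write $Y=K\times_MW$ as in Theorem \ref{thm:mostow}. We must show that $M=K$. A maximal torus $T\subset K$ has finitely many fixed points on $K/M$, and their number is $\chi(K/M)$. So there is exactly one, and it is fixed by the normaliser $N_K(T)$. After conjugating $T$, we have $N_K(T)\subset M$.

Suppose $M\neq K$. As $K$ is connected, there is a root $\beta$ whose root plane is not in $\lie m$. Let $T_\beta=(\ker\beta)^0$. This torus commutes with the image of the root homomorphism $\mathrm{SU}(2)\to K$. The preimage of $M$ in $\mathrm{SU}(2)$ is a proper closed subgroup containing the normaliser $N'$ of the diagonal torus, so it equals $N'$. The $\mathrm{SU}(2)$-orbit of the base point of $K/M$ is therefore $\mathrm{SU}(2)/N'=\R P^2$. Only the roots $\pm\beta$ are trivial on $T_\beta$, so $(\lie k/\lie m)^{T_\beta}$ is two-dimensional. Hence this orbit is a component of $(K/M)^{T_\beta}$.

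Take $j\in N'$ outside the diagonal torus, and let $T'$ be its centraliser in $\mathrm{SU}(2)$. This is a circle, with $T'\cap N'=\langle j\rangle$. The element $j$ acts on $\R P^2$ as a half-turn. Its fixed set consists of an isolated point and the circle $T'/\langle j\rangle$ through the base point. Let $L\subset L'$ be the images in $K$ of $T_\beta\times\langle j\rangle$ and $T_\beta\times T'$. Then $L'$ is a torus, $L$ is the stabiliser of the base point in $L'$, and
\[
Z=L'\times_LW^L
\]
is a component of $Y^L$. The group $L$ is abelian with cyclic component group, so it has a topological generator $g$. Let $\lie q$ be the corresponding ideal.

The section algebra over $Z$ is $\Ind_L^{L'}E$, where $E$ is the section algebra over $W^L$. Two applications of imprimitivity show that $(\Ind_L^{L'}E)\rtimes L$ is Morita equivalent to $(E\otimes C(L'/L))\rtimes L$. Since $L$ acts trivially on the circle $L'/L$, we get
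\[
K_L^*(Z,\tau)\cong K^*(S^1)\otimes K_L^*(W^L,\tau).
\]
This isomorphism is $R(L')$-linear, hence $R(L)$-linear.

By homotopy invariance the twist is constant along $W^L$. Every $\mathrm{U}(1)$-valued $2$-cocycle on the topologically cyclic group $L$ is a coboundary. Up to degree, the last factor is therefore $K_L^*(\R_w)$, where $\R_w$ is the line on which $L$ acts through $w$. Its localisation at $\lie q$ is a copy of $R(L)_{\lie q}\neq0$, because the fixed set is a point or a line. Consequently $K_L^*(Z,\tau)_{\lie q}$ is non-zero in both degrees. By localisation it is a direct summand of $K_L^*(Y,\tau)_{\lie q}$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{prop:S1}
A tame pair which admits a dimension shift satisfies {\rm(S1)}.
\end{proposition}
\begin{proof}
\emph{Step 1: open subgroups act transitively.} The space $\Pi=G/\overline{G^0H}$ is a countable disjoint union of compact open sets, and its clopen sets separate points. For clopen $O\subset\Pi$, let $r(O)$ be the rank of the twisted $K^0$-group of its preimage in $X$. The function $r$ is $G$-invariant and additive over countable clopen partitions, and $r(\Pi)=1$ by \eqref{eq:parity}. The sets with $r=1$ thus form an ultrafilter of clopen sets with a compact member. Their intersection is one point, which is fixed by $G$. Hence $\Pi$ is a point and $G^0H$ is dense in $G$. For an open subgroup $U$, the set $UH$ is closed and contains $G^0H$, so $UH=G$.

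\emph{Step 2: approximation by manifolds.} By the Gleason--Yamabe theorem \cite{MZ}, there are an open subgroup $U$ and compact normal subgroups $C_1\supset C_2\supset\cdots$ of $U$, with trivial intersection, such that each $U_i=U/C_i$ is a Lie group with finitely many components. Put
\[
H_U=H\cap U,\qquad D_i=H\cap C_i,\qquad H_i=H_U/D_i,\qquad X_i=U_i/H_i=C_i\backslash X.
\]
Then $X=\varprojlim X_i$, with proper maps, and $U_i^0$ is transitive on $X_i$ by Step 1. We shall freely discard finitely many indices.

The groups $\pi_1(X_i)$ are amenable. In case (a), the stabiliser for the effective action on $X_i$ is a quotient of an open subgroup of $\bar H$, so its component group is amenable. The group $\pi_1(X_i)$ maps to that component group with abelian kernel. In case (b), $X$ is connected and $\bar G$ injects continuously into its isometry group. So $\bar G$ has no small subgroups, and $X_i=X$ for large $i$. As $X$ is the quotient of a connected Lie group by a compact subgroup, $\pi_1(X)$ is virtually abelian. Thus Lemma \ref{lem:euler} applies to every $X_i$. In particular $H_1$, and with it $H_U$, is compactly generated.

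\emph{Step 3: descent of the twist.} For large $i$, the homomorphism $w$ vanishes on $D_i$, and a local section $s$ of the double cover defined by $\omega$ restricts to a homomorphism on $D_i$. For $\tilde h$ lying over $h\in H_U$, the sign $\tilde h\,s(x)\,\tilde h^{-1}s(hxh^{-1})^{-1}$ is continuous in $(\tilde h,x)$ and is trivial at $x=1$. For large $i$ it is therefore trivial for all $x\in D_i$ and all $\tilde h$ in a compact generating set. Then $s(D_i)$ is normal in the double cover of $H_U$. We may thus assume that $\tau|_{H_U}$ and its model are pulled back from $H_1$. Continuity of $K$-theory gives
\[
K^*(X,\tau)=\varinjlim K^*(X_i,\tau).
\]

Let $L\subset U_i$ be compact, with preimage $\tilde L\subset U$. By imprimitivity, $K^*_{\tilde L}(X,\tau)$ is the $K$-theory of $(C_0(U_i/L,\C)\otimes\cE_\tau)\rtimes H_U$. The compact normal subgroup $D_i$ acts trivially on the coefficients. Averaging over $D_i$ is therefore a central projection, which splits off the crossed product by $H_i$. Hence $K_L^*(X_i,\tau)$ is a direct summand of $K^*_{\tilde L}(X,\tau)$, and \eqref{eq:parity} gives
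\begin{equation}\label{eq:parityi}
K^1_L(X_i,\tau)=0\quad\text{for every compact }L\subset U_i.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:parity} and the Chern character, $\varinjlim H_c^*(X_i;\Q_w)$ is one-dimensional, so we may assume that every term is non-zero. By \eqref{eq:parityi} each term is concentrated in one parity, so $\chi(X_i)\neq0$. Lemma \ref{lem:euler} shows that $H_i$ has finitely many components.

For $k>i$, the map $p:X_k\to X_i$ is a smooth bundle whose fibre $F$ is a closed manifold. From $\chi(X_k)=\chi(F)\chi(X_i)$ we get $\chi(F)\neq0$. Multiplying by the twisted Euler class of the vertical tangent bundle and integrating over the fibre takes $p^*y$ to $\chi(F)y$. So $p^*$ is injective on $H_c^*(X_i;\Q_w)$. Each term of the limit is therefore one-dimensional, and $|\chi(X_i)|=1$.

By Lemma \ref{lem:root}, every $X_i$ is diffeomorphic to a Euclidean space. The fibres $F$ are then contractible closed manifolds, that is, points. Hence $X=X_1$ and $C_1\subset N$. The image of $U$ in $\bar G$ is thus an open Lie subgroup, and (S1) follows.
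\end{proof}

\subsection{Property (T)}
\begin{lemma}\label{lem:kazhdan}
Let $P\subset G$ be a closed subgroup with property {\rm(T)}. Suppose that some compact metrisable $G$-space $Z$ has an $H$-fixed point, but no $P$-invariant probability measure. Then $(G,H)$ admits no dimension shift of any type.
\end{lemma}
\begin{proof}
Let $\Omega$ be the compact convex set of probability measures on $Z$. It contracts $H$-equivariantly to a point. It has no $P$-invariant probability measure, since the barycentre of one would be an invariant measure on $Z$. Let $\mathcal J$ be the mapping cone of $\C\to C(\Omega,\C)$, and take $\cB=C_0(G/P)\otimes\mathcal J$. As $\mathcal J$ is the cone of an $H$-equivariant homotopy equivalence, $\bK_*((\cB\otimes\cE_\tau)\rtimes H)=0$ for every $\tau$.

On the other hand, $\cB\rtimes G$ is Morita equivalent to the cone of $C^*(P)\to C(\Omega,\C)\rtimes P$. The Kazhdan projection in $C^*(P)$ has a non-zero $K_0$-class, as the trivial representation shows. Its image is zero, because a $P$-invariant unit vector in a covariant representation would give an invariant measure on $\Omega$. So $\bK_*(\cB\rtimes G)\neq0$.
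\end{proof}

\begin{proposition}\label{prop:S2}
A pair which satisfies {\rm(S1)} and admits a dimension shift satisfies {\rm(S2)}.
\end{proposition}
\begin{proof}
By the local splitting theorem \cite[Theorem C]{HoK}, there are a simply connected Lie group $\Lambda$, an arbitrarily small compact subgroup $C\subset G$, and an open homomorphism $C\times\Lambda\to G$ extending the inclusion of $C$. Since $\bar G$ has no small subgroups, we may take $C\subset N$. Then $\Lambda$ maps onto $\bar G^0$. Write $\lie a$ for the Lie algebra of $\Lambda$, and $\lie a_x$ for that of the stabiliser of $x\in X$.

If (S2) fails, then by Levi's theorem $\lie a$ has a Kazhdan subalgebra $\lie s$ acting non-trivially on $X$. Choose $0\neq a\in\lie s$ with $\mathrm{ad}\,a$ diagonalisable over $\R$. Let $\lie p\subset\lie a$ be the subalgebra generated by the eigenvectors of $\mathrm{ad}\,a$ with non-zero eigenvalue. These generators are ad-nilpotent. The zero eigenspace normalises $\lie p$, so $\lie p$ is an ideal, and it contains $\lie s$ by simplicity. Let $P_0\subset\Lambda$ be the corresponding closed normal subgroup.

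The group $P_0$ has property (T). Indeed, a representation with almost invariant vectors has a non-zero vector fixed by $\exp\lie s$. By Mautner's lemma \cite[Section 1.4]{BHV}, a vector fixed by $\exp\R a$ is fixed by $\exp v$ for each generator $v$ of $\lie p$.

\emph{There is no $P_0$-invariant probability measure on $X$.} Otherwise, push it forward to a Grassmannian of $\lie a$ by $x\mapsto\lie a_x$. Every orbit of a unipotent one-parameter group on a Grassmannian converges to a fixed point. By Poincar\'e recurrence, the measure is carried by the subspaces invariant under all the generators of $\lie p$. Thus $[\lie p,\lie a_x]\subset\lie a_x$ for some $x$, and then for all $x$, because $\lie p$ is an ideal.

As $X$ is contractible, its stabilisers contain maximal compact subgroups of $\Lambda$, so every compact subgroup fixes a point. Hence $\lie s\cap\lie a_x\neq0$ for some $x$. This intersection is an ideal of $\lie s$, so $a\in\lie a_x$. Each generator of $\lie p$ is a multiple of its bracket with $a$, so $\lie p\subset\lie a_x$. The ideal $\lie p$ then acts trivially on $X$, a contradiction.

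Let $UC(X)$ be the algebra of bounded continuous functions on which $\bar G$, or equivalently $\Lambda$, acts norm-continuously. \emph{There is no $P_0$-invariant state on $UC(X)$.} Suppose $\mu$ is one. For $f\in L^\infty(X)$ and $\varphi\in L^1(\Lambda)$, the convolution $\varphi*f$ lies in $UC(X)$, and
\[
\mu(\varphi*f)=\int_\Lambda\varphi(g)F_f(g)\,dg
\]
for some $F_f\in L^\infty(\Lambda)$. Invariance of $\mu$ makes $F_f$ left $P_0$-invariant. By normality it is also right $P_0$-invariant. For a fixed probability density $\varphi$, the functional $f\mapsto\mu(\varphi*f)$ is therefore a $P_0$-invariant mean on $L^\infty(X)$. The existence of such a mean implies that $L^2(X)$ has almost invariant vectors \cite{Gl}. Property (T) gives an invariant unit vector $\xi$, and $|\xi|^2$ defines an invariant probability measure. This was excluded above.

By weak-$*$ compactness of the state space, some separable unital $G$-invariant $C^*$-subalgebra $C(Z)\subset UC(X)$ already has no $P_0$-invariant state. Evaluation at $o$ is an $H$-fixed point of $Z$. The closure $P$ of the image of $P_0$ in $G$ has property (T), so Lemma \ref{lem:kazhdan} rules out a dimension shift.
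\end{proof}

\subsection{Uniqueness of the twist}
\begin{proposition}\label{prop:S3}
If a pair satisfies {\rm(S1)} and admits a dimension shift of type $\tau$, then $\tau=\tau(V)$.
\end{proposition}
\begin{proof}
Put $\delta=\tau-\tau(V)=(m-d,w',\omega')$. Let $Q$ be a locally trivial principal $H$-bundle over a compact metrisable space $Y$. Apply \eqref{eq:test} with $L=H$ and $B=C_0(Q,\R)$. The left side is $KO^{-n}(Y)$. The right side is the $\tau$-twisted $KO$-theory, with compact supports, of $Q\times_HX$.

This bundle has fibre $\R^d$, and the section defined by $o$ has vertical normal bundle $Q\times_HV$. The inclusion of a tubular neighbourhood is an isomorphism in twisted $KO$-theory, by the fibrewise statement and Mayer--Vietoris. After a choice of metric, $Q\times_H\cE_{\tau(V)}$ is Morita equivalent to the Clifford bundle of $Q\times_HV$. The Thom isomorphism \cite{DK} therefore turns \eqref{eq:test} into
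\[
\Phi:KO^{*}(Y)\cong KO^{*}(Y,\delta),
\]
where the right side is twisted by $Q\times_H\cE_\delta$. The choices are unique up to homotopy, so $\Phi$ commutes with pull-backs of $(Y,Q)$.

Take $Y$ to be a point. The sequence of groups $K_n(\R)$ has least period $8$, so $m\equiv d$. If $w'(h)=1$ for some $h$, take the flat bundle over $S^1$ with monodromy $h$. The twisted groups then vanish rationally, whereas $KO^0(S^1)$ does not. Hence $w'=0$.

Let $\hat H$ be the double cover defined by $\omega'$. We may take $\cE_\delta=\cK(F)$, with $F$ an even real representation of $\hat H$ on which $-1$ acts as $-1$. A lift $\hat Q$ of $Q$ to $\hat H$ gives a Morita equivalence identifying $KO^0(Y,\delta)$ with $KO^0(Y)$. Let $z(\hat Q)\in KO^0(Y)$ correspond to $\Phi(1)$. This class commutes with pull-backs, so it has rank $\pm1$. Changing the lift by a double cover of $Y$ multiplies it by the associated real line bundle.

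For $\hat h\in\hat H$, let $\hat Q_{\hat h}$ be the flat bundle over $S^1$ with monodromy $\hat h$, and put
\[
\kappa(\hat h)=\big\langle w_1(z(\hat Q_{\hat h})),[S^1]\big\rangle\in\Z_2.
\]
Flat bundles over a wedge of two circles show that $\kappa$ is a homomorphism. For compact $D\subset\hat H$, the bundles $\hat Q_{\hat h}$ with $\hat h\in D$ form one bundle over $S^1\times D$, so $\kappa$ is locally constant. Finally, $\hat Q_{-1}$ and $\hat Q_1$ are lifts of the trivial bundle which differ by the M\"obius bundle. Since $z$ has odd rank, $\kappa(-1)=1$. The open subgroup $\ker\kappa$ thus splits the double cover, and $\delta=0$.
\end{proof}

\begin{remark}\label{rem:abstract}
Naturality of the shift was used only to show that $\omega'$ is trivial, and it is superfluous when $G$ is a Lie group. In that case every homomorphism $\hat H\to\Z_2$ is continuous, so a non-trivial $\omega'$ stays non-trivial when $H$ is made discrete. It is then non-zero in $H^2(Y;\Z_2)$ for some flat bundle over a finite connected $2$-complex $Y$. In the twisted Atiyah--Hirzebruch spectral sequence, $d_2:H^0(Y;KO^{-1})\to H^2(Y;KO^{-2})$ is multiplication by $\omega'$. So the finite group $KO^{-1}(Y,\delta)$ has half the order of $KO^{-1}(Y)$, and there is not even an abstract isomorphism.
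\end{remark}

\section{Classification of dimension shifts and the Periodic Table}\label{sec:main}
The preceding propositions combine to give our main result.

\begin{theorem}[Classification of dimension shifts]\label{thm:main}
Let $H$ be a closed subgroup of a second countable locally compact group $G$, and suppose that $(G,H)$ is tame. Let $\tau$ be a twist of $H$. Then $(G,H)$ admits a dimension shift of type $\tau$ if and only if
\begin{enumerate}
\item[(S1)] $\bar G$ is a Lie group and $G/H$ is diffeomorphic to $\R^d$ for some $d$,
\item[(S2)] the Lie algebra of $\bar G$ has no Kazhdan subalgebra, and
\item[(S3)] $\tau$ is the twist $(d,w_1,w_2)$ of the isotropy representation.
\end{enumerate}
If $G$ is amenable, then tameness is automatic and {\rm(S2)} may be omitted.
\end{theorem}
\begin{proof}
Sufficiency is Proposition \ref{prop:exist}, and necessity follows from Propositions \ref{prop:S1}, \ref{prop:S2} and \ref{prop:S3}. Amenability passes to closed subgroups and to quotients, and the Lie algebra of an amenable Lie group has no non-compact simple subalgebra.
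\end{proof}

The classes $w_1$ and $w_2$ vanish exactly when the isotropy representation lifts to the spin double cover of $\mathrm{GL}_d^+(\R)$. This gives the condition for the unmodified rule.

\begin{corollary}
A tame pair admits a pure dimension shift by $m$ if and only if {\rm(S1)} and {\rm(S2)} hold, $m\equiv d\pmod 8$, and $G/H$ has a $G$-invariant spin structure.
\end{corollary}

For normal subgroups no hypothesis remains.

\begin{corollary}\label{cor:normal}
Let $H$ be a closed normal subgroup of any second countable locally compact group $G$. There are natural isomorphisms $\bK_n(\cA_G)\cong\bK_{n-m}(\cA_H)$, for all $n$ and all symmetry data, if and only if $G/H$ is a contractible Lie group of dimension congruent to $m$ modulo $8$.
\end{corollary}
\begin{proof}
Here $\bar H$ is trivial, so the pair is tame and the isotropy representation is trivial. A contractible Lie group is diffeomorphic to a Euclidean space. It has no non-trivial compact subgroup, hence no Kazhdan subalgebra.
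\end{proof}

The case $H=\{1\}$ is a converse to the Connes--Thom isomorphism. To recover \cite[Theorem 11.5]{Th}, take $G=\tilde G_0\times A$ and $H=G_0\times A$, where $\tilde G_0/G_0=\R^d$ and $A$ is a subgroup of the $CT$-group. Under the hypotheses of that theorem, $\cA_H$ is Morita equivalent to $\cA^{\mathrm{ev}}_\R\hot Cl_{r,s}$ or to its complex analogue, and so $\bK_0(\cA_G)\cong K_{s-r-d}(\cA^{\mathrm{ev}}_\R)$ in the real case.

\begin{example}[Reflections]
Let $G=(\R^d\rtimes\Z_2)\times A$ and $\cB=\C$. Suppose that $\Z_2$ is a unitary mirror symmetry of square $+1$, commuting with the Hamiltonian and with the $CT$-operators, and that $A$ has Clifford algebra $Cl_{r,s}$. By \eqref{eq:modified}, the mirror becomes an extra positive Clifford generator. Hence $\bK_0(\cA_G)\cong K_{s-r+1-d}(\R)$, which is displaced by one step from the Periodic Table.

Now let $G=\R^2\rtimes\Z_2$, with a constant magnetic field. The field is preserved by the product of a mirror and time reversal, which we take to have square $+1$. This symmetry becomes odd and antiunitary, that is, a class D charge conjugation. So $\bK_0(\cA_G)\cong K_{2-2}(\R)=\Z$ for every field strength. In both cases the reduction to $H$ remains valid with an arbitrary disorder algebra.
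\end{example}

\begin{example}[Curved spaces and non-compact stabilisers]
Every transitive isometric action on a Euclidean, real hyperbolic or complex hyperbolic space admits a dimension shift, since these isometry groups have the Haagerup property and so satisfy (S2). On quaternionic hyperbolic space with $k\geq2$, the solvable Iwasawa subgroup of $\mathrm{Sp}(k,1)$ admits a shift, but $\mathrm{Sp}(k,1)$ itself admits none.

The Galilei and Poincar\'e groups admit shifts relative to their homogeneous subgroups. So does $\R^2\rtimes\mathrm{SL}_2(\R)$, the affine symmetry group of a constant magnetic field in the plane. There is no shift from $\mathrm{SL}_3(\R)$ to $\R^3\rtimes\mathrm{SL}_3(\R)$, although only translations have been adjoined.
\end{example}

\begin{example}[Tameness cannot be omitted]\label{ex:wild}
Let $G=\R^3\rtimes\mathrm{SL}_3(\Z)$ and $H=\mathrm{SL}_3(\Z)$. Conditions (S1) and (S2) hold. The group $G$ has property (T), because its lattice $\Z^3\rtimes\mathrm{SL}_3(\Z)$ does \cite{BHV}. It acts on $Z=\R P^3$, and $H$ fixes the origin. A translation-invariant probability measure is carried by the plane at infinity, where the elementary unipotent matrices have no common fixed point, and hence no common invariant measure. By Lemma \ref{lem:kazhdan}, the pair admits no dimension shift of any type.
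\end{example}

We do not classify the pairs which are not tame. By Example \ref{ex:wild}, a criterion for them must involve the component group, and we do not know whether (S1) remains necessary. For reduced crossed products of non-amenable groups, the Kazhdan case includes the Connes--Kasparov conjecture with coefficients, about which nothing is claimed here. Neither issue arises for amenable groups.

\appendix
\section{Difference-groups and Kasparov theory}\label{app}
The group $\bK_0(\cA)$ of \cite{Th} is generated by triples $(W,\Gamma_1,\Gamma_2)$, where $W$ is a finitely generated projective $\cA$-module and the $\Gamma_i$ are compatible grading operators. One sets $\bK_n(\cA)=\bK_0(\cA\hot Cl_{0,n})$. Let $\cA^\sharp=\cA_0\oplus\mathrm i\cA_1\subset\cA\otimes_\R\C$, so that $Cl_{r,s}^\sharp=Cl_{s,r}$. The standard comparison with Kasparov theory (see \cite{Ro} and \cite[Section 5]{Ku}) takes the form
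\[
\bK_n(\cA)\cong KKO_n(\R,\cA^\sharp).
\]

To see why $\sharp$ appears, let $\cA$ be unital and let $\Gamma_0$ be the standard grading of a free module. Any self-adjoint grading is $\Gamma_0T$, where $T=T_0+T_1$ is a unitary matrix over $\cA$ whose even and odd parts satisfy $T_0^*=T_0$ and $T_1^*=-T_1$. Such matrices correspond to the odd self-adjoint unitaries $T_0\hot\mathsf f+\mathrm iT_1\hot1$ over $\cA^\sharp\hot Cl_{0,1}$, where $\mathsf f$ is the Clifford generator. Thus $\bK_0(\cA)$ is the van Daele group of that algebra, which is $KKO(\R,\cA^\sharp)$ by \cite{Ro}. The non-unital case follows by unitisation.

The operation $\sharp$ commutes with graded tensor products, induction, Morita equivalence, and crossed products in which the group elements are even. We write $\cD\sim_L\cD'$ when $\cD^\sharp$ and $\cD'^\sharp$ are $KKO^L$-equivalent. By \cite[Sections 2--3]{Ka}, this relation is preserved by tensor products, by induction from closed subgroups, and by pull-back along continuous homomorphisms. Through descent it gives $\bK_*(\cD\rtimes L)\cong\bK_*(\cD'\rtimes L)$.

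We also use the isomorphism $\cD\hot\Ind_H^GE\cong\Ind_H^G(\cD\hot E)$, and Green's theorem \cite{Gr} that $(\Ind_H^GE)\rtimes G$ is naturally Morita equivalent to $E\rtimes H$. Green's bimodule is a completion of $C_c(G,E)$, so it inherits the grading and the real structure of $E$.

\end{document}
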